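\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\jy}{\langle y\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
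\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Asymptotically exact importance sampling for slow--fast diffusions]{Asymptotically exact importance sampling for slow--fast diffusions in the full moderate deviations range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study importance sampling for moderate deviations of fully coupled slow--fast diffusions with small noise. Morse and Spiliopoulos bounded the exponential decay rate of the second moment for schemes built from subsolutions. We construct a feedback change of measure whose estimator is, almost surely, at most $1+o(1)$ times the quantity being estimated. The relative error therefore vanishes, and the conditioned paths can be sampled exactly with acceptance probability tending to one. This holds at every moderate scale, for all locally Lipschitz costs and all Lipschitz target sets, whatever the number or degeneracy of the optimal paths. The fast motion is unbounded and the slow drift may grow quadratically in it. The proof also gives sharp asymptotics of Cram\'er type. An example shows that no choice of subsolution keeps the relative error of the earlier schemes bounded once the deviation scale exceeds $\eps^{-1/4}$.
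\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find out how accurate importance sampling can be made for moderate deviations of a multiscale diffusion. The model is the slow--fast system
\begin{equation}\label{E:SDE}
\begin{aligned}
dX_t^\eps&=\Big[\frac{\eps}{\delta}b+c\Big](X_t^\eps,Y_t^\eps)\,dt+\sqrt{\eps}\,\sigma(X_t^\eps,Y_t^\eps)\,dW_t,\\
dY_t^\eps&=\frac1\delta\Big[\frac{\eps}{\delta}f+g\Big](X_t^\eps,Y_t^\eps)\,dt+\frac{\sqrt\eps}{\delta}\big[\tau_1(X_t^\eps,Y_t^\eps)\,dW_t+\tau_2(X_t^\eps,Y_t^\eps)\,dB_t\big]
\end{aligned}
\end{equation}
on $[0,T]$, started at a fixed $(x_0,y_0)\in\R^n\times\R^d$ and driven by independent $m$-dimensional Brownian motions $W$ and $B$. The noise level $\eps$ and the scale parameter $\delta$ tend to zero, with
\[
\delta/\eps\longrightarrow\vt_*\in[0,\infty).
\]
In the terminology of \cite{MS20}, the case $\vt_*=0$ is Regime 1 and the case $\vt_*>0$ is Regime 2. The slow motion converges to a deterministic path $\bar X^*$. Given a scale $h=h(\eps)$ with $h\to\infty$ and $\sqrt\eps h\to0$, we want to estimate
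\begin{equation}\label{E:theta}
\theta=\E\Big[1_A(\eta^\eps_T)\,e^{-h^2H(\eta_T^\eps)}\Big],\qquad \eta^\eps_t=\frac{X_t^\eps-\bar X^*_t}{\sqrt\eps\,h}.
\end{equation}
Importance sampling uses a random variable $\Gamma$ with mean $\theta$ under a new measure $\tilde\PP$. Its squared relative error is $Q/\theta^2-1$, where $Q=\tilde\E\Gamma^2$.

The closest earlier result is due to Morse and Spiliopoulos \cite[Theorem 3.1]{MS20}. They take $A=\R^n$ and $H\ge0$ bounded and continuous. Starting from the moderate deviations principle of \cite{MS17}, they associate a control with each smooth subsolution $\check U$ of a Hamilton--Jacobi--Bellman equation, and prove that
\begin{equation}\label{E:MS}
\liminf_{\eps\to0}-h^{-2}\log Q\ \ge\ U^*(0,0)+\check U(0,0).
\end{equation}
Here $U^*$ is the value function, so that $-h^{-2}\log\theta\to U^*(0,0)$. Even when $\check U(0,0)=U^*(0,0)$, this only bounds the relative error by $e^{o(h^2)}$. The subsolution method originates in \cite{DW}. It has led to logarithmic estimates for multiscale large deviations \cite{DSW,S13}, and for moderate deviations of recursive algorithms \cite{DJ} and of reaction--diffusion equations \cite{GSS}.

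Finer estimates are known in other settings. For small noise diffusions with a single scale, vanishing relative error is obtained in \cite{VW} under smoothness of the value function; see also \cite{S15}. For slow--fast systems at fixed noise level, the relative error is bounded in terms of the scale separation in \cite{HSWZ}. Bounded relative error for light-tailed random walks is proved in \cite{BLG}. For finite-dimensional Gaussian inputs and a smooth event with one nondegenerate minimizer, a localized estimator with vanishing relative error is given in \cite{LRSS}.

Our main result is a pathwise bound. For every moderate scale $h$, every locally Lipschitz $H\ge0$ and every nonempty open set $A$ with locally Lipschitz boundary, we construct a feedback control for which
\begin{equation}\label{E:headline}
\Gamma\le\Big(1+C(\sqrt\eps h)^{1/5}+Ce^{-h^2}\Big)\,\theta\qquad\text{almost surely}.
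\end{equation}
Since $\Gamma$ has mean $\theta$, the limiting factor $1$ cannot be improved, and $\tilde\E\Gamma^j/\theta^j\to1$ for every $j\geq 1$. No subsolution has to be supplied, and nothing is assumed about the minimizers of the limiting variational problem. We derive \eqref{E:headline} from a nonasymptotic estimate that is uniform over all Borel functions of $X_T^\eps$ with values in $[0,1]$. The drifts $b,c$ may grow quadratically in $y$ and $\sigma$ may grow linearly. In \cite{MS20}, the growth exponent of $\sigma$ plus that of $b$ or of $c$ must be less than one.

A change of scheme is unavoidable. We give a system covered by \cite{MS20} for which every control of the form used there satisfies $Q/\theta^2\ge(1+o(1))\exp(\cc\,\eps h^4)$.

The result has three limitations. First, if $H$ is only continuous, we prove $\Gamma\le e^{o(h^2)}\theta$ with an exponent governed by the modulus of continuity of $H$. This always attains the optimal rate $2U^*(0,0)$ in \eqref{E:MS}, but we do not obtain the factor $1+o(1)$ for every such $H$. Second, we need more regularity than \cite{MS20}, mainly of $\sigma$; see Remark \ref{R:hyp}. Third, our control is more expensive to evaluate. It involves an eigenvalue problem for the fast motion, a family of ordinary differential equations and an integral over $\R^n$. We do not study time discretization or running time.

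The control is the logarithmic gradient of an exact supersolution of the backward Kolmogorov equation of \eqref{E:SDE}. This supersolution is a mixture of approximate bridges, one for each endpoint, and a matching family of subsolutions bounds $\theta$ from below. Several ingredients are classical. Lyapunov inequalities for importance sampling appear in \cite{BG}, mixtures of tilts in \cite{SB}, and guided bridges in \cite{DH}. Correcting a test function by solutions of cell problems is the method of \cite{Ev}. Eigenvalue problems for tilted generators in weighted spaces are studied in \cite{KM}, and nonlinear cell problems enter the controls of \cite{S13}. Asymptotics of Cram\'er type in averaging were obtained by Bakhtin \cite{Ba1,Ba2} for fast Markov chains and hyperbolic maps; in \cite{Ba2} the range of deviations depends on the smoothness of the system. The new step here is a near-Gaussian bridge profile with exponential tails. It absorbs all the multiscale errors pointwise, with a total loss that vanishes however slowly $\sqrt\eps h$ does.

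Section \ref{S:prelim} contains the assumptions, the effective Hamiltonian and the link between supersolutions and estimators. The main result is stated and proved in Section \ref{S:main}. Section \ref{S:barrier} gives the lower bound for the earlier schemes, and Section \ref{S:example} treats an explicit example. The eigenvalue problem is solved in Appendix \ref{S:app}.

\section{Moderate deviations background and preliminaries on importance sampling}\label{S:prelim}

\subsection{Notation and assumptions}

Put $Z=(W,B)$ and $\tau=(\tau_1,\tau_2)$, and write $\sigma$ also for the matrix $(\sigma,0)$. Set
\[
\vt=\delta/\eps,\qquad \nu=\delta^2/\eps=\eps\vt^2,\qquad b^\vt=b+\vt c,\qquad \jy=(1+|y|^2)^{1/2}.
\]
The letters $C$ and $\cc$ denote large and small positive constants. They may depend on the coefficients, $T$, $x_0$, $y_0$ and $\vt_*$. Constants written $C_\eps$ or $\cc_\eps$ may depend on all parameters.

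Fix $\alpha\in(0,1)$. For a positive weight $\mathsf w$ on $\R^d$ and $j\in\{0,2\}$, let $\cC^{j+\alpha}_{\mathsf w}$ be the Banach space with norm
\[
\sup_{y\in\R^d}\ \mathsf w(y)^{-1}\big\|v(y+\cdot/\jy)\big\|_{\cC^{j+\alpha}(\{|\cdot|<1\})}.
\]
Thus H\"older continuity is measured only on the scale $1/\jy$, and each derivative may cost a factor $\jy$.

\begin{condition}\label{C:growth}
The maps
\[
x\mapsto b(x,\cdot),\,c(x,\cdot)\in\cC^\alpha_{\jy^2},\qquad x\mapsto\sigma(x,\cdot),\,f(x,\cdot),\,g(x,\cdot)\in\cC^\alpha_{\jy},\qquad x\mapsto\tau(x,\cdot)\in\cC^\alpha_1
\]
are twice continuously differentiable on $\R^n$. The system \eqref{E:SDE} has a (weak) solution on $[0,T]$.
\end{condition}

\begin{condition}\label{C:ergodic}
Locally uniformly in $x$, we have $\tau\tau^\T\ge\cc\,\mathrm{Id}$ and $\langle f+\vt_*g,y\rangle\le C-\cc|y|^2$.
\end{condition}

Define the fast generator and its tilt by $k\in\R^n$:
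\begin{align*}
L_x&=\langle f+\vt g,\nabla_y\rangle+\tfrac12\tau\tau^\T:\nabla_y^2,\\
\opL(x,k)&=L_x+\langle b^\vt,k\rangle+\langle\sigma^\T k,\tau^\T\nabla_y\rangle+\tfrac12|\sigma^\T k|^2 .
\end{align*}
The generator of \eqref{E:SDE} is then
\begin{equation}\label{E:gen}
\cA=\nu^{-1}\opL(x,D),\qquad D=\delta\nabla_x,
\end{equation}
where $D$ is substituted for $k$ with the coefficients kept on the left. For $\vt$ near $\vt_*$, the operator $L_x$ has a unique invariant measure $\mu_x^\vt$ (see Appendix \ref{S:app}).

\begin{condition}\label{C:center}
If $\vt_*=0$, then $\int b(x,y)\,\mu^0_x(dy)=0$ for all $x$.
\end{condition}

\subsection{The effective Hamiltonian and its extremals}

The next lemma is proved in Appendix \ref{S:app}.

\begin{lemma}\label{L:eigen}
Assume Conditions \ref{C:growth} and \ref{C:ergodic}, and let $\mathcal K\subset\R^n$ be compact. There are a weight $\omega(y)=\exp(c_\omega|y|^2)$ with $c_\omega>0$, and a radius $R_0$, such that the following holds for $x\in\mathcal K$, $\vt$ near $\vt_*$ and $|k|$ small.
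\begin{enumerate}[(i)]
\item $L_x\omega^5\le-\cc\jy^2\omega^5+C1_{\{|y|\le R_0\}}$.
\item There is a pair $(\phi(x,k,\cdot),\ell(x,k))\in\cC^{2+\alpha}_\omega\times\R$, equal to $(1,0)$ at $k=0$, with
\begin{equation}\label{E:eigen}
\opL(x,k)\phi=\ell\phi,\qquad\phi(x,k,0)=1.
\end{equation}
Its derivatives of order at most two in $x$ and of any order in $(k,\vt)$ are continuous with values in $\cC^{2+\alpha}_\omega\times\R$.
\item $\phi\ge\frac12\omega^{-1}$ on $\R^d$, and $\phi\ge\frac12$ for $|y|\le R_0$.
\item The function $\chi=\nabla_k\phi(x,0,\cdot)$ solves $L_x\chi=-b^\vt+\int b^\vt d\mu^\vt_x$, and
\[
\nabla_k\ell(x,0)=\int b^\vt\,d\mu_x^\vt,\qquad \nabla^2_k\ell(x,0)=q(x):=\int(\sigma+\nabla_y\chi\,\tau)(\sigma+\nabla_y\chi\,\tau)^\T d\mu^\vt_x .
\]
\end{enumerate}
\end{lemma}

Let $\bar\lambda(x)=\vt^{-1}\nabla_k\ell(x,0)$. By Condition \ref{C:center} and part (ii), this function extends smoothly to $\vt=0$ when $\vt_*=0$. Differentiating the equation for $\chi$ in $\vt$ shows that its value there is $\int(c+\nabla_y\chi\,g)\,d\mu^0_x$. Hence at $\vt=\vt_*$ the functions $\bar\lambda$ and $q$ are the averaged drift and the effective diffusion matrix of \cite{MS17,MS20}, in either regime.

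\begin{condition}\label{C:path}
For $\vt=\vt_*$, the equation $\dot x=\bar\lambda(x)$, $x(0)=x_0$, has a solution $\bar X^*$ on $[0,T]$, and $q(\bar X^*_t)$ is positive definite for all $t\in[0,T]$.
\end{condition}

\begin{remark}\label{R:hyp}
Our growth and dissipativity assumptions are weaker than those of \cite{MS20}, and they are only local in $x$. On the other hand, \cite{MS20} requires $\sigma$ to be merely locally Lipschitz in $x$. We ask for two $x$-derivatives of every coefficient, in a H\"older norm in $y$. So neither set of hypotheses contains the other.
\end{remark}

From now on $\mathcal K$ is the closed unit neighborhood of $\bar X^*([0,T])$. We write $\bar X$ for the solution of $\dot x=\bar\lambda(x)$, $x(0)=x_0$, at the actual value of $\vt$. Then $\sup_t|\bar X_t-\bar X^*_t|\le C|\vt-\vt_*|$. The effective Hamiltonian is
\[
\cH(x,p)=\vt^{-2}\ell(x,\vt p)=\langle\bar\lambda(x),p\rangle+\int_0^1(1-u)\big\langle p,\nabla_k^2\ell(x,u\vt p)p\big\rangle\,du .
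\]
For $x\in\mathcal K$ and small $p$, its derivatives of order at most two in $x$ and of any order in $p$ are bounded, uniformly in $\vt$. Because $\cH(x,0)=0$ and $\phi(x,0,\cdot)=1$,
\begin{equation}\label{E:smallp}
|\cH|+|\nabla_x\cH|+|\nabla_x^2\cH|\le C|p|,\qquad\|\phi-1\|_{\cC^{2+\alpha}_\omega}+\|\nabla_x\phi\|_{\cC^{2+\alpha}_\omega}\le C|k|.
\end{equation}

An \emph{extremal} is a solution $(x_t,p_t)$ of $\dot x=\nabla_p\cH$, $\dot p=-\nabla_x\cH$ whose first component starts at $x_0$. The pair $(\bar X,0)$ is one. Let $\bar\Pi(t,u)$ be the propagator of $\dot v=\nabla\bar\lambda(\bar X_t)v$ from time $u$ to time $t$, and put
\[
\Sigma=\int_0^T\bar\Pi(T,u)\,q(\bar X_u)\,\bar\Pi(T,u)^\T du .
\]
This matrix is uniformly positive definite for $\vt$ near $\vt_*$.

\begin{lemma}\label{L:extremal}
For $z$ in a fixed small ball around $\bar X_T$ there is an extremal $(x^z_t,p^z_t)$ with $x^z_T=z$. It is $\cC^1$ in $z$ and satisfies $|x_t^z-\bar X_t|+|p^z_t|\le C|z-\bar X_T|$. Its action
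\[
I(z)=\int_0^T\big(\langle p^z_t,\dot x^z_t\rangle-\cH(x^z_t,p^z_t)\big)\,dt
\]
satisfies $\nabla I(z)=p^z_T$ and
\[
I(z)=\tfrac12\big\langle z-\bar X_T,\Sigma^{-1}(z-\bar X_T)\big\rangle+O(|z-\bar X_T|^3).
\]
\end{lemma}

\begin{proof}
Parametrize extremals by their initial momentum $p_0$. By \eqref{E:smallp} and Gronwall's lemma, $|x_t-\bar X_t|+|p_t|\le C|p_0|$. The Jacobian of the Hamiltonian vector field along the extremal is therefore within $O(|p_0|)$ of its value along $(\bar X,0)$. For the block $\nabla_x^2\cH$ this is again \eqref{E:smallp}. Solving the variational equation along $(\bar X,0)$ gives
\[
\partial x_T/\partial p_0=\Sigma\,\bar\Pi(0,T)^\T+O(|p_0|),\qquad p_T=\bar\Pi(0,T)^\T p_0+O(|p_0|^2).
\]
The inverse function theorem yields $p_0$ as a function of $z$, and $p^z_T=\Sigma^{-1}(z-\bar X_T)+O(|z-\bar X_T|^2)$. Differentiating $I$ and using Hamilton's equations leaves only the boundary term, so $\nabla I=p_T^z$. Integrating this identity gives the expansion.
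\end{proof}

The quadratic term of $I$ is the moderate deviations rate function of the endpoint. The remainder cannot be dropped on the scale $\eps$ in general. The role of the density of $X^\eps_T$ will be played by
\begin{equation}\label{E:density}
\fp(z)=\det(2\pi\eps\Sigma)^{-1/2}\,e^{-I(z)/\eps}.
\end{equation}

\subsection{Importance sampling from supersolutions}

For a small $\kappa>0$, consider the tube and its exit time
\[
\mathcal T=\{(t,x,y):0\le t\le T,\ |x-\bar X_t|\le\kappa\},\qquad \ft=T\wedge\inf\{t:|X^\eps_t-\bar X_t|\ge\kappa\}.
\]
We call $V\in\cC^{1,2}(\mathcal T)$ a \emph{supersolution} if $(\partial_t+\cA)V\le0$, and a \emph{subsolution} if $(\partial_t+\cA)V\ge0$. Given a positive $V$, define
\begin{equation}\label{E:control}
u_t=1_{\{t<\ft\}}\,\frac{\sqrt\eps\,\sigma^\T\nabla_xV+\nu^{-1/2}\tau^\T\nabla_yV}{V}(t,X_t^\eps,Y_t^\eps),\qquad
\frac{d\tilde\PP}{d\PP}=\exp\Big(\int_0^T\langle u_t,dZ_t\rangle-\frac12\int_0^T|u_t|^2dt\Big).
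\end{equation}
Under $\tilde\PP$, the pair $(X^\eps,Y^\eps)$ solves \eqref{E:SDE} with $dZ$ replaced by $d\tilde Z+u\,dt$, where $\tilde Z$ is a Brownian motion. The estimator of $\theta=\E F(X_T^\eps)$ is $\Gamma=F(X^\eps_T)\,d\PP/d\tilde\PP$.

\begin{lemma}\label{L:IS}
Let $V$ be a positive supersolution with
\begin{equation}\label{E:grad}
|\nabla_xV|+\jy^{-1}|\nabla_yV|\le C_\eps V\quad\text{on }\mathcal T.
\end{equation}
Then $\tilde\PP$ is a probability measure equivalent to $\PP$, and almost surely
\[
\frac{d\PP}{d\tilde\PP}\le\frac{V(0,x_0,y_0)}{V(\ft,X^\eps_\ft,Y^\eps_\ft)}.
\]
\end{lemma}

\begin{proof}
We have $|u_t|\le C_\eps\langle Y_t^\eps\rangle$. Let $\ft_j=\ft\wedge\inf\{t:|Y^\eps_t|\ge j\}$. The exponential in \eqref{E:control}, stopped at $\ft_j$, defines a probability measure $\PP_j$. Under $\PP_j$ and up to time $\ft_j$, the process $Y^\eps$ has a drift of linear growth and bounded diffusion. Hence $\PP_j(\ft_j<\ft)\le C_\eps/j^2$, and $\tilde\PP$ has total mass one. By It\^o's formula for $\log V$,
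\[
\log\frac{V(\ft,X^\eps_\ft,Y^\eps_\ft)}{V(0,x_0,y_0)}=\log\frac{d\tilde\PP}{d\PP}+\int_0^\ft\frac{(\partial_t+\cA)V}{V}\,dt\le\log\frac{d\tilde\PP}{d\PP}.\qedhere
\]
\end{proof}

\section{The main result and its proof}\label{S:main}

The scheme has two parameters, a range $\beta$ and a resolution $\Lambda\eps$. Let $\Bb_\beta$ be the ball of radius $\beta$ around $\bar X_T$. For $F:\R^n\to[0,1]$ put
\[
F^+(z)=\sup_{|x-z|<\Lambda\eps}F(x),\qquad F^-(z)=\inf_{|x-z|<\Lambda\eps}F(x).
\]
These functions are semicontinuous, hence Borel. We use the control \eqref{E:control} with
\begin{equation}\label{E:V}
V=V^\infty+\int_{\Bb_\beta}F^+(z)\,V_z^+\,dz .
\end{equation}
The functions $V^\infty$ and $V^+_z$ do not depend on $F$. They are given explicitly by \eqref{E:Vpm}, \eqref{E:Ginfty} and \eqref{E:G} below.

\begin{theorem}\label{T:main}
Assume Conditions \ref{C:growth}--\ref{C:path}. There are constants $c_0>0$ and $C<\infty$ with the following property. Suppose that
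\begin{equation}\label{E:range}
|\vt-\vt_*|\le c_0,\qquad\beta\ge\sqrt\eps,\qquad\Lambda\ge1/c_0,\qquad\beta\Lambda\le c_0,
\end{equation}
and set $\Delta=\Lambda^{-1/4}+\beta\Lambda$. Then, for every Borel function $F:\R^n\to[0,1]$, the estimator $\Gamma$ defined by \eqref{E:control} and \eqref{E:V} is unbiased for $\theta=\E F(X^\eps_T)$, and
\begin{align}
\Gamma&\le(1+C\Delta)\int_{\Bb_\beta}F^+\fp\,dz+Ce^{-\beta^2/(C\eps)}\qquad\text{almost surely},\label{E:upper}\\
\theta&\ge(1-C\Delta)\int_{\Bb_\beta}F^-\fp\,dz.\label{E:lower}
\end{align}
\end{theorem}

For the quantities \eqref{E:theta}, the two right-hand sides agree asymptotically.

\begin{theorem}\label{T:MD}
Assume Conditions \ref{C:growth}--\ref{C:path}, and let $\delta/\eps\to\vt_*$, $h\to\infty$ and $\sqrt\eps h\to0$. Let $x^\eps=\bar X_T+O(\sqrt\eps h)$ and $\eta(x)=(x-x^\eps)/(\sqrt\eps h)$. Let $H:\R^n\to[0,\infty)$ be continuous, let $A\subset\R^n$ be a nonempty open set whose boundary is locally a Lipschitz graph, with $A$ on one side, and put
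\[
F(x)=1_A(\eta(x))\,e^{-h^2H(\eta(x))}.
\]
Take $\beta=R\sqrt\eps h$ and $\Lambda=\beta^{-4/5}$, where $R$ is a sufficiently large constant. The following holds for small $\eps$, with constants that also depend on $A$, $H$, $R$ and the bound on $x^\eps$.
\begin{enumerate}[(i)]
\item If $H$ is locally Lipschitz and $e_\eps=(\sqrt\eps h)^{1/5}+e^{-h^2}$, then
\[
\Gamma\le(1+Ce_\eps)\,\theta\quad\text{almost surely},\qquad\theta=(1+O(e_\eps))\int_{\Bb_\beta}F\,\fp\,dz .
\]
In particular $Q/\theta^2-1\le Ce_\eps$.
\item If $A=\R^n$ and $\varpi$ is the modulus of continuity of $H$ on a sufficiently large fixed ball, then
\[
\Gamma\le(1+o(1))\exp\big(h^2\varpi(h^{-2})\big)\,\theta\quad\text{almost surely}.
\]
In particular $\log Q=2\log\theta+o(h^2)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The moderate deviations principle used in \cite{MS20} assumes $|\vt-\vt_*|=O(\sqrt\eps h)$. In that case we may take $x^\eps=\bar X_T^*$, which gives \eqref{E:theta} and \eqref{E:headline}. If the assumption fails, Theorem \ref{T:MD} still applies with the centering $x^\eps=\bar X_T$, and \eqref{E:headline} is to be read with that centering.
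\end{remark}

\begin{remark}
Let $\bar\Gamma$ be the right-hand side of \eqref{E:upper}. Simulate a path under $\tilde\PP$ and accept it with probability $\Gamma/\bar\Gamma$. An accepted path has exactly the law $F(X^\eps_T)\,d\PP/\theta$. For $H=0$ this is the law of the system conditioned on $\{\eta(X^\eps_T)\in A\}$. The acceptance probability is $\theta/\bar\Gamma$, and the proof of Theorem \ref{T:MD}(i) shows that it is $1-O(e_\eps)$.
\end{remark}

Both theorems follow from the next proposition, whose proof occupies Sections \ref{SS:corr} and \ref{SS:profiles}. Let $\gamma$ be the centered Gaussian density with covariance $\Lambda\eps^2q(\bar X_T)$.

\begin{proposition}\label{P:barriers}
There are $\kappa,c_0>0$ such that, under \eqref{E:range}, there exist functions $V^\infty$ and $V_z^\pm$, $z\in\Bb_\beta$, in $\cC^{1,2}(\mathcal T)$ with the following properties. The functions $V_z^\pm$ and their derivatives are continuous in $z$.
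\begin{enumerate}[(a)]
\item $V^\infty$ and $V_z^+$ are positive supersolutions that satisfy \eqref{E:grad}, uniformly in $z$. Each $V^-_z$ is a subsolution and is bounded above.
\item $V^\infty(0,x_0,y_0)\le Ce^{-\beta^2/(C\eps)}$, and $V^\infty\ge1$ wherever $|x-\bar X_t|\ge\beta/2$.
\item $V_z^\pm(0,x_0,y_0)=(1+O(\Delta))\,\fp(z)$.
\item $V_z^-\le0$ if $|x-\bar X_t|=\kappa$, and also if $t=T$ and $|x-z|\ge\Lambda\eps$.
\item If $t=T$ and $|x-z|<\Lambda\eps$, then with $\Delta'=C\Delta\,\big(1+|x-z|/(\eps\sqrt\Lambda)\big)$,
\[
V_z^+\ge(1-\Delta')\gamma(x-z),\qquad V^-_z\le(1+\Delta')\gamma(x-z).
\]
\end{enumerate}
The constants do not increase when $c_0$ is decreased.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main}]
Decrease $c_0$ so that $\beta\le\kappa$ and $\Delta$ is small. Note that $\Lambda\eps\le\Lambda\beta^2\le\beta/2$. By (a), Lemma \ref{L:IS} applies to \eqref{E:V}. We claim that
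\begin{equation}\label{E:claim}
V(\ft,X^\eps_\ft,Y^\eps_\ft)\ge(1-C\Delta)F(X^\eps_T).
\end{equation}
If $|X^\eps_\ft-\bar X_\ft|\ge\beta/2$, this follows from (b) and $F\le1$. Otherwise $\ft=T$, and the ball of radius $\Lambda\eps$ around $x=X_T^\eps$ lies in $\Bb_\beta$. On that ball $F^+(z)\ge F(x)$. The density $\gamma$ has first absolute moment $O(\eps\sqrt\Lambda)$, and its mass outside the ball of radius $\Lambda\eps$ is $O(e^{-\cc\Lambda})$. So \eqref{E:claim} follows by integrating (e). Lemma \ref{L:IS} now gives $\Gamma\le(1+C\Delta)V(0,x_0,y_0)$, and (b) and (c) give \eqref{E:upper}.

Under $\PP$, the process $V_z^-(t,X_t^\eps,Y_t^\eps)$ stopped at $\ft$ is a local submartingale that is bounded above. By Fatou's lemma, (d) and (e),
\[
V_z^-(0,x_0,y_0)\le\E\Big[1_{\{|X_T^\eps-z|<\Lambda\eps\}}\,(1+\Delta')\,\gamma(X_T^\eps-z)\Big],
\]
where $\Delta'$ is evaluated at $x=X^\eps_T$. Multiply by $F^-(z)$, which is at most $F(X_T^\eps)$ on the indicated event, and integrate over $\Bb_\beta$. The right-hand side becomes at most $(1+C\Delta)\theta$. Together with (c), this proves \eqref{E:lower}.
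\end{proof}

\begin{proof}[Proof of Theorem \ref{T:MD}]
We have $\Delta=2\beta^{1/5}$, and \eqref{E:range} holds for small $\eps$. The set $A$ contains a closed ball, on which $H$ is bounded. For large $R$, its preimage under $\eta$ lies in $\Bb_{\beta/2}$. Lemma \ref{L:extremal} then gives
\[
\int_{\Bb_\beta}F^-\fp\,dz\ge e^{-C_1h^2},\qquad\int_{\Bb_\beta\setminus\Bb_{\beta/2}}\fp\,dz\le Ce^{-\beta^2/(C\eps)}=Ce^{-R^2h^2/C},
\]
where $C_1$ and $C$ do not depend on $R$. Fix $R$ so large that the last bound, and the additive term in \eqref{E:upper}, are at most $Ce^{-h^2}\int_{\Bb_\beta}F^-\fp\,dz$. It remains to compare the integrals of $F^+$ and $F^-$.

In case (ii), a ball of radius $\Lambda\eps$ has image under $\eta$ of diameter $2\beta\Lambda/(Rh^2)\le h^{-2}$. Hence $F^+\le\exp(h^2\varpi(h^{-2}))F^-$ on $\Bb_\beta$, which proves the bound on $\Gamma$. The statement on $Q$ follows from $\theta^2\le Q\le\theta\operatorname{ess\,sup}\Gamma$.

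In case (i), put $l=\eps/\beta$ and $A_\eps=\eta^{-1}(A)$, and let $S$ be the $\Lambda\eps$-neighborhood of $\partial A_\eps$. The function $h^2H\circ\eta$ is Lipschitz with constant $C/l$ on $\Bb_{2\beta}$. The same is true of $\log\fp$ on $\Bb_\beta$, because $\nabla I=p^z_T$. Since $\Lambda\eps/l=\beta\Lambda$,
\[
F^+-F^-\le C\beta\Lambda\,F+C1_S\,e^{-h^2H\circ\eta}\qquad\text{on }\Bb_\beta.
\]
Tile $\R^n$ by cubes of side $l$. Their images under $\eta$ have side $1/(Rh^2)\to0$, so the Lipschitz charts of $\partial A$ apply to them. If a cube meets $S\cap\Bb_{\beta/2}$, then its intersection with $S$ has volume at most $C\Lambda\eps\,l^{n-1}=C\beta\Lambda\,l^n$. A fixed dilate of the same cube lies in $\Bb_\beta$ and meets $A_\eps$ in volume at least $\cc\,l^n$. On that dilate, $e^{-h^2H\circ\eta}\fp$ varies by a bounded factor. The dilates have bounded overlap, so
\[
\int_{S\cap\Bb_{\beta/2}}e^{-h^2H\circ\eta}\,\fp\,dz\le C\beta\Lambda\int_{\Bb_\beta}F\,\fp\,dz.
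\]
Thus $\int_{\Bb_\beta}F^\pm\fp\,dz=(1+O(e_\eps))\int_{\Bb_\beta}F\fp\,dz$. Theorem \ref{T:main} and $\theta\le\operatorname{ess\,sup}\Gamma$ complete the proof.
\end{proof}

\subsection{From profiles to supersolutions}\label{SS:corr}

We take $\kappa$ small, and then $c_0$ small depending on $\kappa$. Fix an extremal with $|x_t-\bar X_t|+|p_t|\le C\beta\le\kappa/2$. Let $\cH_t$ and $\nabla_x\cH_t$ denote the values of $\cH$ and $\nabla_x\cH$ at $(x_t,p_t)$, and put
\[
k_t=\vt p_t,\qquad A_t=\nabla_x\nabla_p\cH(x_t,p_t),\qquad q_t=\nabla_p^2\cH(x_t,p_t),\qquad\zeta=\frac{x-x_t}{\sqrt\eps}.
\]
Here $(A_t)_{ij}=\partial_{x_j}\partial_{p_i}\cH$. The matrix $q_t$ is uniformly positive definite and Lipschitz in $t$. On the tube we have $\sqrt\eps|\zeta|\le2\kappa$. Define the exponential tilt
\[
\sE(t,x)=\exp\frac1\eps\Big(\langle p_t,x-x_t\rangle-\int_t^T\big(\langle p_u,\dot x_u\rangle-\cH_u\big)du\Big).
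\]
By \eqref{E:gen} and Hamilton's equations, every $v(t,x,y)$ satisfies
\begin{equation}\label{E:conj}
\sE^{-1}(\partial_t+\cA)(\sE v)=\partial_tv+\nu^{-1}\opL(x,k_t+D)v-\eps^{-1}\big(\cH_t+\langle\nabla_x\cH_t,x-x_t\rangle\big)v .
\end{equation}

A \emph{profile} is a function $G(t,\zeta)$ that is smooth in $\zeta$ and whose $\zeta$-derivatives of all orders are $\cC^1$ in $t$. For profiles, $\nabla$ means $\nabla_\zeta$ and $\partial_t$ is taken at fixed $\zeta$. Note that $D=\sqrt\nu\,\nabla$ on profiles. For a multi-index $\iota$ write $\phi_\iota=\partial_k^\iota\phi(x,k_t,y)/\iota!$, and abbreviate $\phi=\phi(x,k_t,y)$. Define
\[
\cV[G]=\sE\sum_{|\iota|\le2}\phi_\iota\,D^\iota G,\qquad\cG=\partial_t+\langle A_t\zeta,\nabla\rangle+\tfrac12q_t:\nabla^2 .
\]

\begin{definition}
A pair of positive profiles $(G,\cR)$ is \emph{admissible with constant $C_0$} if there are functions $\Theta,\Xi$ of $(t,\zeta)$ such that, on the tube,
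\begin{gather}
1\le C_0\Theta,\qquad\sqrt\eps\,\Theta\le C_0\kappa,\qquad\Theta^2+|\zeta|^2\le C_0\Xi,\qquad\beta(1+|\zeta|^2)+\sqrt\eps\,\Theta\,\Xi\le C_0\cR,\label{E:A1}\\
|\nabla^jG|\le C_0\Theta^jG\quad(0\le j\le4),\qquad|\partial_t\nabla^jG|\le C_0\Theta^j\,\Xi\,G\quad(j=1,2),\label{E:A2}\\
|\nabla^j\cR|\le C_0\Theta^j\cR\quad(j=1,2),\qquad|\partial_t\cR|\le C_0\Theta^2\cR.\label{E:A3}
\end{gather}
A profile $G'$ is \emph{dominated by $G$} if \eqref{E:A2} holds with $G'$ in place of $G$ on the left-hand sides.
\end{definition}

In this subsection, constants may depend on $C_0$ but not on $\kappa$. We write $\xi=\sqrt\nu\,\Theta=\vt\sqrt\eps\,\Theta$. By \eqref{E:A1},
\begin{equation}\label{E:xi}
\xi\le C\kappa,\qquad\xi^3\le C\nu\cR .
\end{equation}

\begin{lemma}\label{L:expand}
If $(G,\cR)$ is admissible and $G'$ is dominated by $G$, then
\[
\big|\sE^{-1}(\partial_t+\cA)\cV[G']-\phi\,\cG G'\big|\le C\cR\,G\,\jy^2\omega .
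\]
\end{lemma}

\begin{proof}
Insert $v=\sum\phi_\iota D^\iota G'$ in \eqref{E:conj}. We have $|D^\iota G'|\le C\xi^{|\iota|}G$ for $|\iota|\le4$, and
\[
\opL(x,k+D)=\opL(x,k)+\sum_i\opL_iD_i+\tfrac12\sigma\sigma^\T:D^2,\qquad\opL_i=\partial_{k_i}\opL .
\]
Each $\opL_i$ maps $\cC^{2+\alpha}_\omega$ to functions that are $O(\jy^2\omega)$. In the error terms below we omit the common factor $G\jy^2\omega$.

Consider first the terms in which a derivative in $t$ or $x$ falls on $\phi_\iota$. The $t$-derivative contributes $O(|\dot k_t|)=O(\beta)$. Since $\delta/\nu=1/\vt$, the operator $\nu^{-1}\opL_iD_i$ contributes $\vt^{-1}(\opL_i\partial_{x_i}\phi_\iota)D^\iota G'$. For $\iota=0$ this is $O(|k_t|/\vt)=O(\beta)$ by \eqref{E:smallp}. For $\iota\ne0$ it is $O(\xi/\vt)=O(\sqrt\eps\Theta)$. The operator $\nu^{-1}\sigma\sigma^\T:D^2$ contributes $O(\xi/\vt+\delta^2/\nu)=O(\sqrt\eps\Theta+\eps)$. By \eqref{E:A1}, all of these are $O(\cR)$.

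In the remaining terms, $D$ acts on $G'$ only and may be treated as a formal variable $k'$. Let $\ell^{(2)}(k')$ be the second order Taylor polynomial of $\ell(x,k_t+k')$. Differentiating \eqref{E:eigen} twice in $k$ shows that the polynomial
\[
\big(\opL(x,k_t+k')-\ell^{(2)}(k')\big)\sum_{|\iota|\le2}\phi_\iota\,(k')^\iota
\]
has only terms of degrees three and four. Their coefficients are $O(\jy^2\omega)$. We may therefore replace $\opL(x,k_t+D)$ by $\ell^{(2)}(D)$, with an error $O(\xi^3/\nu)=O(\cR)$. Using $\ell(x,k)=\vt^2\cH(x,k/\vt)$, we are left with $\sum\phi_\iota\,\tilde\cG D^\iota G'$, where
\[
\tilde\cG=\partial_t+\frac{\cH(x,p_t)-\cH_t-\langle\nabla_x\cH_t,x-x_t\rangle}{\eps}+\frac{\langle\nabla_p\cH(x,p_t)-\dot x_t,\nabla\rangle}{\sqrt\eps}+\frac12\nabla_p^2\cH(x,p_t):\nabla^2 .
\]
By Taylor's formula and \eqref{E:smallp}, the coefficients of $\tilde\cG-\cG$ of orders $0$, $1$ and $2$ are $O(\beta|\zeta|^2)$, $O(\sqrt\eps|\zeta|^2)$ and $O(\sqrt\eps|\zeta|)$ respectively. So the term $\iota=0$ equals $\phi\,\cG G'$ up to
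\[
O\big(\beta|\zeta|^2+\sqrt\eps|\zeta|^2\Theta+\sqrt\eps|\zeta|\Theta^2\big)=O(\cR).
\]
Each term with $\iota\ne0$ is $O\big(\xi(\Xi+\beta|\zeta|^2+|\zeta|\Theta+\Theta^2)\big)=O(\sqrt\eps\,\Theta\,\Xi)=O(\cR)$.
\end{proof}

The error in Lemma \ref{L:expand} is unbounded in $y$. We absorb it with a small multiple of the Lyapunov function $\omega^5$.

\begin{lemma}\label{L:super}
Given $C_0$, there are $K_1,K_2<\infty$ and $\kappa_0>0$ such that the following holds for $\kappa\le\kappa_0$. Let $(G,\cR)$ be admissible with constant $C_0$, and suppose that
\begin{equation}\label{E:strict}
\cG G\le-K_2\cR G\quad\text{on the tube}.
\end{equation}
Let $G^0$ be dominated by $G$, with $0\le G^0\le G$ and $\cG G^0=0$. Define
\begin{equation}\label{E:Vpm}
V^+=\cV[G]+K_1\nu\,\sE\,\cR\,G\,\omega^5,\qquad V^-=2\cV[G^0]-V^+ .
\end{equation}
\begin{enumerate}[(i)]
\item $V^+$ is a supersolution and $V^-$ is a subsolution.
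\item $V^+\ge\frac12\sE G\,(\phi+K_1\nu\cR\omega^5)$ and $V^-\le\sE\phi\,(2G^0-\frac12G)-\frac12K_1\nu\sE\cR G\omega^5$. In particular $V^+$ is positive and satisfies \eqref{E:grad}, and $V^-$ is bounded above.
\item Wherever $\sqrt\eps\Theta\ge\beta$, we have $V^+\ge\sE G(1-\xi^{1/2})$ and $V^-\le\sE(G^0+\xi^{1/2}G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tilde G=\cR G$. Then $|D^j\tilde G|\le C\xi^j\tilde G$ for $j=1,2$. Since $\cG G\le0$, we have the one-sided bound $\partial_tG\le C(|\zeta|\Theta+\Theta^2)G$. With \eqref{E:A3} this gives $\nu\partial_t\tilde G\le C\kappa\tilde G$. Also $\nu\eps^{-1/2}|\nabla\tilde G|\le C\xi\tilde G$, and the last term of \eqref{E:conj}, multiplied by $\nu$, is $O(\beta)v$. Applying \eqref{E:conj} to $v=\tilde G\omega^5$ and using $|k_t|\le C\kappa$, we get
\[
\nu\,\sE^{-1}(\partial_t+\cA)(\sE\tilde G\omega^5)\le\tilde G\big(L_x\omega^5+C\kappa\jy^2\omega^5\big)\le\tilde G\big(-\cc\jy^2\omega^5+C1_{\{|y|\le R_0\}}\big)
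\]
for small $\kappa$, by Lemma \ref{L:eigen}(i). Combine this with Lemma \ref{L:expand}, \eqref{E:strict} and Lemma \ref{L:eigen}(iii):
\[
\sE^{-1}(\partial_t+\cA)V^+\le\cR G\Big[\big(CK_1-\tfrac12K_2\big)1_{\{|y|\le R_0\}}-(\cc K_1-C)\jy^2\omega^5\Big].
\]
Lemma \ref{L:expand} also gives $|\sE^{-1}(\partial_t+\cA)\cV[G^0]|\le C\cR G\jy^2\omega$. So (i) holds if $K_1$ is large and $K_2=2CK_1$.

For $G'\in\{G,G^0\}$ we have $|\cV[G']-\sE\phi G'|\le C_1\xi\omega\,\sE G$. By Young's inequality, Lemma \ref{L:eigen}(iii) and \eqref{E:xi}, for large $K_1$,
\[
3C_1\xi\omega\le\tfrac14\omega^{-1}+C\xi^3\omega^5\le\tfrac12\big(\phi+K_1\nu\cR\omega^5\big).
\]
This proves the two inequalities in (ii). The first gives $V^+\ge\cc_\eps\omega^5$, while $|\nabla_xV^+|+\jy^{-1}|\nabla_yV^+|\le C_\eps\omega^5$ by \eqref{E:Vpm}. The second gives $V^-\le C_\eps\omega-\cc_\eps\omega^5$.

If $\sqrt\eps\Theta\ge\beta$, then $|\phi-1|\le C\vt\beta\omega\le C\xi\omega$ by \eqref{E:smallp}. Hence $|\cV[G']-\sE G'|\le C_2\xi\omega\,\sE G$. For large $K_1$,
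\[
3C_2\xi\omega\le\xi^{1/2}+C\xi^3\omega^5\le\xi^{1/2}+K_1\nu\cR\omega^5 .
\]
Since $2G^0-G\le G^0$, this proves (iii).
\end{proof}

\subsection{Construction of the profiles}\label{SS:profiles}

We now prove Proposition \ref{P:barriers}. The constants are chosen in this order: first $C_0$, then $K_1$ and $K_2$ from Lemma \ref{L:super}, then $K_3$ and $\kappa$, and finally $c_0$. Recall that $\sqrt\eps\le\beta\le c_0^2$.

\subsubsection*{The function $V^\infty$}
Use the extremal $(\bar X,0)$, for which $\sE=\phi=1$. Take
\begin{equation}\label{E:Ginfty}
G=2\exp\Big(e^{-Kt}|\zeta|^2+K(T-t)-\frac{e^{-KT}\beta^2}{4\eps}\Big),\qquad\cR=\kappa(1+|\zeta|^2),
\end{equation}
together with $G^0=0$, $\Theta=1+|\zeta|$ and $\Xi=\Theta^2$. For a suitable fixed $K$,
\[
\cG G/G\le-Ke^{-Kt}|\zeta|^2-K+Ce^{-Kt}(1+|\zeta|^2)\le-e^{-KT}(1+|\zeta|^2).
\]
The pair is admissible with a constant independent of $\kappa$, and \eqref{E:strict} holds if $K_2\kappa\le e^{-KT}$. Let $V^\infty$ be the resulting $V^+$. Then $V^\infty\ge G/2$ by Lemma \ref{L:super}(ii), and $V^\infty(0,x_0,y_0)\le CG(0,0)$. This proves (b), and the part of (a) that concerns $V^\infty$.

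\subsubsection*{The bridge profile}
Fix $z\in\Bb_\beta$ and use the extremal of Lemma \ref{L:extremal}. Put
\[
r=\Lambda\eps\le\beta,\qquad s=T-t+r .
\]
Let $P_t$ solve $\dot P=A_tP+PA_t^\T-q_t$ with $P_T=r\,q(\bar X_T)$. If $\Pi$ is the propagator of $A_t$, then
\[
P_t=\Pi(t,T)P_T\Pi(t,T)^\T+\int_t^T\Pi(t,u)q_u\Pi(t,u)^\T du .
\]
Hence $\cc s\,\mathrm{Id}\le P_t\le Cs\,\mathrm{Id}$ and $|P_t-sq_t|\le Cs(s+\beta)$. Define
\[
w=\langle\zeta,P_t^{-1}\zeta\rangle,\qquad\sm=\langle P_t^{-1}\zeta,q_tP_t^{-1}\zeta\rangle,\qquad\sn=\operatorname{tr}(P_t^{-1}q_t).
\]
Then $w$ is comparable to $|\zeta|^2/s$, and there are constants $c_1\in(0,1]$ and $K_0$ with
\begin{equation}\label{E:m}
c_1w/s\le\sm\le(1+C\beta)w/s+\tfrac12K_0w,\qquad0\le\sn\le C/s .
\end{equation}
Direct differentiation gives
\begin{equation}\label{E:w}
(\partial_t+\langle A_t\zeta,\nabla\rangle)w=\sm,\qquad q_t:\nabla^2w=2\sn,\qquad\langle\nabla w,q_t\nabla w\rangle=4\sm .
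\end{equation}
Consequently the Gaussian profile
\[
G^0=J_te^{-w/2},\qquad J_t=\det(2\pi\eps P_T)^{-1/2}\exp\Big(-\frac12\int_t^T\sn\,du\Big),
\]
solves $\cG G^0=0$. Its logarithmic gradient is too large in the tails for \eqref{E:A1}, so we fatten the tails. Set
\begin{gather*}
a=\frac{1}{\kappa\sqrt\Lambda}\Big(\frac rs\Big)^{c_1/8},\qquad\lambda=2K_2\beta(s^2-r^2)e^{K_0s},\qquad\Upsilon=K_3\int_t^T\Big(\frac as+\beta\Big)du,\\
\rho=\sqrt{1+w},\qquad\psi=\frac{\rho}{1+a\rho},\qquad N=\frac{a\rho\psi^2}{s},
\end{gather*}
where $a$ and $s$ are evaluated at time $u$ inside the integral. Define
\begin{equation}\label{E:G}
G=J_t\,e^{\Upsilon+\Psi},\qquad\Psi(t,w)=\lambda w-\int_1^\rho\frac{v\,dv}{1+av},\qquad\cR=\beta(1+s\rho^2)+\kappa N .
\end{equation}
We take $\kappa\le c_1/(4K_2)$. We then take $c_0$ so small that $a\le1$, $K_3(a+\beta)\le1$, $\lambda\le s^2$, $|\dot\lambda|\le s$, and $(1+2\lambda)\sm\le3w/(2s)+K_0w$. We shall use the inequalities
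\begin{equation}\label{E:apsi}
a\ge\kappa^{-1}\sqrt{\eps/s},\qquad\tfrac12\le\psi\le\rho,\qquad a\psi\le1 .
\end{equation}

\subsubsection*{Admissibility}
Take $\Theta=\psi/\sqrt s+\lambda|\zeta|/s$ and $\Xi=\rho\psi/s+|\zeta|^2$. In this step, no constant depends on $K_2$, $K_3$ or $\kappa$.

By \eqref{E:apsi}, $\sqrt\eps\psi/\sqrt s\le\kappa a\psi\le\kappa$. This gives the second inequality in \eqref{E:A1}, and the first and third are immediate. For the fourth, we use $|\zeta|\le C\rho\sqrt s$ and $\lambda\le s^2$ to write
\[
\sqrt\eps\,\Theta\,\Xi\le\sqrt{\eps/s}\,\frac{\rho\psi^2}{s}+C\sqrt\eps|\zeta|\rho\psi+\sqrt\eps|\zeta|\,\frac\lambda s|\zeta|^2 .
\]
The first term is at most $\kappa N$. Since $\rho=\psi(1+a\rho)$,
\[
\sqrt\eps|\zeta|\rho\psi=\sqrt\eps|\zeta|\psi^2+\sqrt\eps|\zeta|a\rho\psi^2\le C\sqrt{\eps s}\,\rho\psi^2+2\kappa sN\le C\kappa N .
\]
The third term is at most $C\kappa K_2\beta|\zeta|^2\le C\beta s\rho^2$. Thus \eqref{E:A1} holds.

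For \eqref{E:A2} it suffices to prove $|\nabla^j\log G|\le C\Theta^j$ for $1\le j\le4$, and $|\partial_t\nabla^j\log G|\le C\Theta^j\Xi$ for $0\le j\le2$. We treat the terms of $\log G$ in turn.

The term $\log J_t+\Upsilon$ has time derivative $O(1/s)$. The term $\lambda w$ is a quadratic form in $\zeta$ whose matrix is $O(\lambda/s)$ and has bounded time derivative. For the integral in $\Psi$, use the variable $\hat\zeta=P_t^{-1/2}\zeta$, in which $\rho=(1+|\hat\zeta|^2)^{1/2}$. The first derivative of the integral in $\rho$ is $\psi$, and its higher derivatives in $\rho$ are bounded. So its $\hat\zeta$-derivatives of orders one to four are $O(\psi)$. Its time derivative at fixed $\zeta$ is
\[
-\dot a\int_1^\rho\frac{v^2dv}{(1+av)^2}+\frac{\partial_tw}{2(1+a\rho)} .
\]
Here $0\le\dot a\le a/s$, and $\partial_tw$ is a quadratic form in $\hat\zeta$ with norm $O(1/s)$. Hence this expression and its first two $\hat\zeta$-derivatives are $O(\rho\psi/s)$. Passing from a $\hat\zeta$-derivative to a $\zeta$-derivative costs a factor $Cs^{-1/2}\le C\Theta$. This proves \eqref{E:A2}.

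The functions $\log\rho$ and $\log\psi$ have bounded $\hat\zeta$-derivatives of orders one and two, and time derivatives $O(1/s)$. This gives \eqref{E:A3}.

Next, since $w/2=\int_1^\rho v\,dv$,
\begin{equation}\label{E:ratio}
\log\frac G{G^0}\ge\int_1^\rho\frac{av^2\,dv}{1+av}\ge\frac{\rho^2}{12}\min(a\rho,1)\,1_{\{\rho\ge2\}} .
\end{equation}
So $G^0\le G$ and $(1+a\rho)^4G^0\le CG$. We also have $|\nabla^jG^0|\le C(\rho/\sqrt s)^jG^0$ and $|\partial_t\nabla^jG^0|\le C(\rho/\sqrt s)^j(\rho^2/s)G^0$. Because $\rho=\psi(1+a\rho)$, it follows that $G^0$ is dominated by $G$. This fixes $C_0$, and with it $K_1$ and $K_2$.

\subsubsection*{The differential inequality}
We have $\Psi_w=-\frac12+\frac12a\psi+\lambda$ and $\Psi_{ww}=a\psi^2/(4\rho^3)$. By \eqref{E:w},
\[
\frac{\cG G}{G}=\dot\Upsilon+\Psi_t+\Big(\frac{a\psi}2+\lambda\Big)\sn+\big(\Psi_w+2\Psi_w^2\big)\sm+2\Psi_{ww}\sm,
\]
where $\Psi_t$ is taken at fixed $w$. Using $1-a\psi=\psi/\rho$ and $a\psi\le1$, we find
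\[
\Psi_w+2\Psi_w^2=-\Big(\frac{a\psi}{2}+\lambda\Big)(1-a\psi-2\lambda)\le-\frac{a\psi^2}{2\rho}+\lambda(1+2\lambda).
\]
Moreover $\Psi_t\le\dot\lambda w+\dot a\rho\psi^2=\dot\lambda w+\frac{c_1}{8}N$. By \eqref{E:m} and $w=\rho^2-1$,
\[
-\frac{a\psi^2}{2\rho}\sm+\frac{a\psi}{2}\sn+2\Psi_{ww}\sm\le-\frac{c_1}2N+C\frac{a\psi}{s}\le-\frac{3c_1}8N+C\frac as .
\]
The last step uses $N\ge a\psi^3/s$. Since $\dot\lambda=-4K_2\beta se^{K_0s}-K_0\lambda$,
\[
\dot\lambda w+\lambda(1+2\lambda)\sm\le\dot\lambda w+\lambda\Big(\frac{3w}{2s}+K_0w\Big)\le-K_2\beta sw .
\]
Finally $\lambda\sn\le CK_2\beta$. Adding these bounds gives
\[
\frac{\cG G}G\le-\frac{c_1}4N-K_2\beta(1+s\rho^2)+\big(C(1+K_2)-K_3\big)\Big(\frac as+\beta\Big).
\]
With $K_3=C(1+K_2)$ and $K_2\kappa\le c_1/4$, this is \eqref{E:strict}.

Let $V_z^\pm$ be the functions \eqref{E:Vpm} built from $G$, $\cR$ and $G^0$. They depend continuously on $z$, as do their derivatives. Part (a) of Proposition \ref{P:barriers} follows from Lemma \ref{L:super}.

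\subsubsection*{Initial and boundary values}
From here on, constants may depend on $K_2$, $K_3$ and $\kappa$. At $(0,x_0,y_0)$ we have
\[
\zeta=0,\qquad\sE=e^{-I(z)/\eps},\qquad\phi=1+O(\beta),\qquad\xi+\nu\cR=O(\sqrt\eps).
\]
Also $\Upsilon(0)\le C(\Lambda^{-1/2}+\beta)$, because $\int_0^Ta/s\,dt\le8a(T)/c_1$. Hence $V_z^\pm(0,x_0,y_0)=(1+O(\Delta))J_0e^{-I(z)/\eps}$. The identity $\frac d{dt}\log\det P_t=2\operatorname{tr}A_t-\sn$ gives
\[
J_0=\det\big(2\pi\eps\,\Pi(T,0)P_0\Pi(T,0)^\T\big)^{-1/2},
\]
and $\Pi(T,0)P_0\Pi(T,0)^\T=\Sigma+O(\beta)$. This proves (c).

By Lemma \ref{L:super}(ii), $V_z^-\le0$ wherever $G\ge4G^0$. If $|x-\bar X_t|=\kappa$, then $\rho\ge\cc/\sqrt{\eps s}$, and $a\rho\ge\cc$ by \eqref{E:apsi}. If $t=T$ and $|x-z|\ge\Lambda\eps$, then $\rho\ge\cc\sqrt\Lambda$, and again $a\rho\ge\cc$. In both cases \eqref{E:ratio} gives $G\ge4G^0$ for small $c_0$. This proves (d).

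Finally, let $t=T$ and $|x-z|<\Lambda\eps$. Then $G^0=\gamma(x-z)$ and $\sE=e^{\langle p_T^z,x-z\rangle/\eps}=1+O(\beta\Lambda)$. Since $\lambda=0$, we have $\sqrt\eps\Theta=\psi/\sqrt\Lambda\ge\beta$, so Lemma \ref{L:super}(iii) applies, with
\[
\xi^{1/2}\le C\Lambda^{-1/4}\rho\le C\Lambda^{-1/4}\Big(1+\frac{|x-z|}{\eps\sqrt\Lambda}\Big).
\]
As $V_z^+>0$ and $G\ge G^0$, we get $V_z^+\ge\sE G^0(1-\xi^{1/2})$. As $V_z^-\le0$ unless $G\le4G^0$, we get $V_z^-\le\sE G^0(1+4\xi^{1/2})$. This proves (e), and completes the proof of Proposition \ref{P:barriers}.\qed

\section{On the limitations of subsolution controls}\label{S:barrier}

In the normalization \eqref{E:control}, the controls of \cite{MS20} are
\begin{equation}\label{E:MScontrol}
u_t=-h\,(\sigma+\nabla_y\chi\,\tau)^\T(\bar X^*_t,Y^\eps_t)\,\nabla_\eta\check U(t,\eta^\eps_t),
\end{equation}
with $\chi$ evaluated at $\vt=\vt_*$. They see the eigenfunction $\phi$ only through its first order term $\chi$. We show that no choice of $\check U$, even one that depends on $\eps$, can make up for this.

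Let $n=d=m=T=1$ and $\delta=\eps$. Choose $\varphi\in\cC_c^\infty(\R)$ and $\varsigma>0$ with $|\varphi'|\le\varsigma$ on $\R$ and $\varphi'=\varsigma$ on $[-2,2]$. After multiplying both by a small constant, we may assume that
\[
\sigma^2(y):=2-\varphi''(y)+y\varphi'(y)\in[1,3].
\]
Consider
\begin{equation}\label{E:ex}
dX^\eps_t=\sqrt\eps\,\sigma(Y^\eps_t)\,dW_t,\qquad dY^\eps_t=-\eps^{-1}Y_t^\eps\,dt+\sqrt{2/\eps}\,dB_t,\qquad x_0=y_0=0,
\end{equation}
with $A=\R$ and $H(\eta)=4-\min(\max(\eta,0),4)$. This problem satisfies the hypotheses of \cite{MS20} and those of Theorem \ref{T:MD}(i). Here $\chi=0$, so a control of the form \eqref{E:MScontrol} has no component along $B$.

\begin{proposition}\label{P:barrier}
Let $h\to\infty$ and $\sqrt\eps h\to0$. For \eqref{E:ex}, let $\tilde\PP$ be any probability measure equivalent to $\PP$ under which $B$ is a Brownian motion. Then, uniformly in $\tilde\PP$,
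\[
Q/\theta^2\ge(1+o(1))\exp\big(\tfrac25\varsigma^2\eps h^4\big).
\]
\end{proposition}

\begin{proof}
Write $F=e^{-h^2H(\eta^\eps_1)}$. The two measures agree on the $\sigma$-field generated by $B$, so $\tilde\E[\Gamma\,|\,B]=\E[F\,|\,B]$. By Jensen's inequality, $Q\ge\E\big[\E[F\,|\,B]^2\big]$.

Given $B$, the variable $\eta_1^\eps$ is centered Gaussian with variance $v/h^2$, where $v=\int_0^1\sigma^2(Y_t^\eps)\,dt\in[1,3]$. Tilting it by $e^{h^2\eta}$ moves its mean to $v$, which stays away from $0$ and $4$. Hence, uniformly in $B$,
\[
\E[F\,|\,B]=(1+o(1))\,e^{-4h^2+h^2v/2}.
\]
It\^o's formula for $\varphi(Y^\eps)$ gives $h^2v=2h^2+M+O(\eps h^2)$, where
\[
M=h^2\sqrt{2\eps}\int_0^1\varphi'(Y_t^\eps)\,dB_t,\qquad\langle M\rangle\le m_*:=2\varsigma^2\eps h^4 .
\]
Therefore $Q/\theta^2\ge(1+o(1))\,\E e^M/(\E e^{M/2})^2$. We have $\E e^{M/2}\le e^{m_*/8}$.

Let $d\PP^*=e^{M-\langle M\rangle/2}d\PP$. Under $\PP^*$, the process $Y^\eps$ has the additional drift $2h^2\varphi'(Y^\eps)$. It therefore stays within $2\varsigma\eps h^2=o(1)$ of an Ornstein--Uhlenbeck process whose marginals are centered Gaussian with variance at most one. So $\PP^*(|Y^\eps_t|\le2)\ge0.9$ for all $t$ when $\eps$ is small. By Jensen's inequality, $\E e^M=\E^*e^{\langle M\rangle/2}\ge e^{0.45m_*}$. The ratio is thus at least $(1+o(1))e^{m_*/5}$.
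\end{proof}

For $h=\eps^{-0.4}$, one of the scales used in the simulations of \cite{MS20}, every control \eqref{E:MScontrol} has relative error at least $\exp(\cc\,\eps^{-0.6})$ in this example. The relative error of the scheme \eqref{E:V} tends to zero.

\section{An example: a two-scale double well}\label{S:example}

The first test problem of \cite[Section 5.1]{MS20} is
\[
dX_t^\eps=\big[Y_t^\eps-X_t^\eps-V_1'(X^\eps_t)\big]dt+\sqrt{2D_0\eps}\,dW_t,\qquad dY_t^\eps=\frac{\eps}{\delta^2}(X_t^\eps-Y_t^\eps)\,dt+\frac{\sqrt\eps}{\delta}dB_t,
\]
with $V_1(x)=\frac12(x^2-1)^2$, $D_0>0$, $x_0=-1$ and $H(\eta)=(\eta-3)^2$. The slow drift is linear in $y$ and cubic in $x$, so the growth conditions of \cite[Theorem 3.1]{MS20} fail. Our conditions hold for every $\vt_*\in[0,\infty)$. In particular, $V_1(x)+\frac12(x-y)^2$ is a Lyapunov function that excludes explosion.

The eigenvalue problem \eqref{E:eigen} is explicit:
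\[
\phi(x,k,y)=e^{\vt ky},\qquad\cH(x,p)=-V_1'(x)\,p+\big(D_0+\tfrac12\vt^2\big)p^2 .
\]
We have $\bar X\equiv-1$ and $\Sigma=(2D_0+\vt^2)(1-e^{-8T})/8$. The extremals solve
\[
\dot x=-V_1'(x)+(2D_0+\vt^2)p,\qquad\dot p=V_1''(x)\,p .
\]
So the control requires only these ordinary differential equations, the scalar linear equation for $P_t$, and one-dimensional quadratures. Theorem \ref{T:MD}(i) gives \eqref{E:headline} at every moderate scale. It does so equally for a two-sided probability $\PP(|\eta_T^\eps|>3)$ and for a nonsmooth cost with two wells, such as $H(\eta)=\big||\eta|-3\big|$.

\appendix
\section{The eigenvalue problem for the fast motion}\label{S:app}

We prove Lemma \ref{L:eigen}. We use the maximum principle, interior Schauder estimates and the solvability of the Dirichlet problem on balls, all in their standard form \cite[Chapters 3 and 6]{GT}. Write $L=L_x$.

\subsubsection*{Lyapunov functions}
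Since $|g|\le C\jy$, the inequality in Condition \ref{C:ergodic} persists for $\vt$ near $\vt_*$. We have
\[
L\omega^j=\omega^j\Big(2jc_\omega\langle f+\vt g,y\rangle+jc_\omega\operatorname{tr}\tau\tau^\T+2j^2c_\omega^2|\tau^\T y|^2\Big).
\]
For small $c_\omega$ and large $R_0$, this gives
\begin{equation}\label{E:lyap}
L\omega^j\le-\cc\jy^2\omega^j\quad(j=1,2,5),\qquad L\omega^{-1}\ge\cc\jy^2\omega^{-1}\qquad\text{for }|y|\ge R_0 .
\end{equation}
Part (i) follows. Together with ellipticity, it implies that $L$ has a unique invariant probability measure $\mu=\mu^\vt_x$, and that $\int\jy^2\omega^5d\mu<\infty$; see \cite[Chapter 4]{Kh}. It\^o's formula for the stationary process then gives $\int Lv\,d\mu=0$ for every $v\in\cC^{2+\alpha}_{\omega^2}$.

\subsubsection*{The linear problem}
We claim that
\[
\mathcal S:\cC^{2+\alpha}_\omega\times\R\to\cC^\alpha_{\jy^2\omega}\times\R,\qquad\mathcal S(v,l)=(Lv-l,\ v(0)),
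\]
is an isomorphism. Choose $0\le\varphi_0\in\cC_c^\infty(\R^d)$ so large on $\{|y|\le R_0\}$ that $L'=L-\varphi_0$ satisfies $L'\omega^j\le-\cc\jy^2\omega^j$ on all of $\R^d$, for $j=1,2$.

Given $v'\in\cC^\alpha_{\jy^2\omega}$, solve $L'v=v'$ on large balls with zero boundary values. Comparison with $\omega$ gives $|v|\le C\|v'\|\omega$. Letting the radius tend to infinity yields a solution on $\R^d$ with the same bound. After rescaling the ball of radius $1/\jy$ around $y$ to unit size, the operator $\jy^{-2}L'$ is uniformly elliptic with coefficients bounded in $\cC^\alpha$. Schauder's estimate therefore bounds $v$ in $\cC^{2+\alpha}_\omega$. Comparison with arbitrarily small multiples of $\omega^2$ gives uniqueness. So $L'$ is an isomorphism.

Multiplication by $\varphi_0$ is a compact operator between these spaces. Hence $\mathcal S$ is a compact perturbation of $(v,l)\mapsto(L'v,l)$, and it is Fredholm of index zero.

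Suppose that $\mathcal S(v,l)=0$; changing signs, we may assume $l\ge0$. For $t>0$, the function $v-t\omega^2$ attains its maximum, and $L(v-t\omega^2)>0$ for $|y|\ge R_0$. So the maximum lies in $\{|y|\le R_0\}$. Letting $t\to0$, we see that $v$ attains its supremum. By the strong maximum principle $v$ is constant, and hence $v=0$ and $l=0$. This proves the claim.

\subsubsection*{Proof of (ii)}
By Condition \ref{C:growth}, the map
\[
(\phi,\ell)\mapsto\big(\opL(x,k)\phi-\ell\phi,\ \phi(0)-1\big)
\]
acts between the same spaces as $\mathcal S$. It is polynomial in $(\phi,\ell,k,\vt)$, with coefficients that are $\cC^2$ in $x$. At $k=0$ it vanishes at $(1,0)$, and its derivative there is $\mathcal S$. Apply the implicit function theorem in the complexified spaces, with $(k,\vt)$ complex. By compactness of $\mathcal K$ and local uniqueness, we obtain a solution for all $x\in\mathcal K$ on a fixed neighborhood of $(0,\vt_*)$. It is $\cC^2$ in all variables, holomorphic in $(k,\vt)$, and real for real $(k,\vt)$. Cauchy's formula gives the mixed derivatives.

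\subsubsection*{Proof of (iii)}
For small $k$ we have $\phi\ge\frac12$ on $\{|y|\le R_0\}$, by continuity. The operator $\opL(x,k)-\ell-L$ maps $\omega^j$ to $O(|k|\jy^2\omega^j)$. So \eqref{E:lyap} holds for $\opL(x,k)-\ell$ as well. For $t>0$ put $v=\phi-\frac12\omega^{-1}+t\omega^2$. Then $(\opL-\ell)v<0$ for $|y|>R_0$, and $v>0$ on $\{|y|=R_0\}$ and near infinity.

Suppose that $v/\omega^2$ had a negative minimum $-t'$ in $\{|y|>R_0\}$. Then $v+t'\omega^2$ would have a zero minimum at a point where $(\opL-\ell)(v+t'\omega^2)<0$, which is impossible. So $v\ge0$ there, and we let $t\to0$.

\subsubsection*{Proof of (iv)}
Write $\ell_i$ and $\ell_{ij}$ for the $k$-derivatives of $\ell$ at $k=0$. Differentiating \eqref{E:eigen} once gives $L\chi_i+b_i^\vt=\ell_i$, so $\ell_i=\int b_i^\vt d\mu$. Differentiate twice, substitute $b_i^\vt-\ell_i=-L\chi_i$, and integrate against $\mu$:
\[
\ell_{ij}=\int\Big[(\sigma\sigma^\T)_{ij}+(\sigma\tau^\T\nabla_y\chi_j)_i+(\sigma\tau^\T\nabla_y\chi_i)_j-\chi_jL\chi_i-\chi_iL\chi_j\Big]d\mu .
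\]
Since $\int L(\chi_i\chi_j)\,d\mu=0$, the last two terms integrate to $\int\langle\tau^\T\nabla_y\chi_i,\tau^\T\nabla_y\chi_j\rangle\,d\mu$. This is the formula for $q$.\qed

\end{document}
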